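\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\titleformat{\section}[hang]{\scshape\large\bfseries\filcenter}{\S\thesection}{4pt}{}
\titleformat{\subsection}[hang]{\scshape\bfseries}{\thesubsection.}{4pt}{}

\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ut}{\mathsf{U}^2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}\Large\bfseries\scshape
A short proof of the structure theorem for\\ approximate quadratic varieties
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
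\end{center}

\begin{abstract}
An approximate quadratic variety is a set $V\subseteq\Fp^n$ of density $\delta$ which is very Fourier uniform and yet contains at least $c\delta^7p^{4n}$ additive cubes. Confirming a conjecture of Gowers, Mili\'cevi\'c proved that, for odd $p$, a positive proportion of such a set lies in a genuine quadratic variety of about the same size.

We give a short proof of this theorem. The idea is to read the underlying bilinear map directly from the configurations $(x,x+a,x+b,x+a+b+h)$ in $V$. Beyond Fourier analysis, we use only two of the standard tools that the original proof also relies on: the structure theorems for sets with many additive quadruples and for Freiman bihomomorphisms. The reduction to these tools loses only polynomial factors, so a recent result of Green and Peluse yields polynomial bounds.
\end{abstract}

\section{Introduction}

Many results in additive combinatorics say that an object which obeys an algebraic rule a positive proportion of the time is related to one which obeys it always. Fix an odd prime $p$ and let $G=\Fp^n$. All implicit constants may depend on $p$ and on nothing else. For subsets of $G$, the basic result of this kind concerns \emph{additive quadruples}, that is, solutions of $x+y=z+w$. The version below is the Balog--Szemer\'edi--Gowers theorem~\cite{BS,Gowers} followed by the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite[Theorem~1.1]{GGMT}.

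\begin{theorem}\label{pfr}
Let $0<\alpha\le1/2$ and let $A$ be a non-empty subset of a finite vector space over $\Fp$ with at least $\alpha|A|^3$ additive quadruples. Then some coset of a subspace of size at most $|A|$ contains at least $\alpha^{O(1)}|A|$ elements of $A$.
\end{theorem}

In the quadratic counterpart, cosets are replaced by \emph{quadratic varieties}, the zero sets of polynomial maps $G\to\Fp^r$ of degree at most 2. Quadruples are replaced by \emph{additive cubes}, the 8-tuples $(x+e_1a_1+e_2a_2+e_3a_3)_{e\in\{0,1\}^3}$. A quadratic variety that contains seven vertices of a cube contains the eighth, so a typical variety of density $\delta$ has about $\delta^7|G|^4$ cubes, far more than a random set. Examples built from Sidon sets~\cite{Mil} show that a converse needs a hypothesis excluding linear structure. The following definition is due to Gowers.

\begin{defin}
A set $V\subseteq G$ is a \emph{$(c,\delta,\eps)$-approximate quadratic variety} if it has density $\delta>0$, satisfies $\|\id_V-\delta\|_{\Ut}\le\eps$, and contains at least $c\delta^7|G|^4$ additive cubes.
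\end{defin}

Decreasing $c$ weakens the condition, so we always take $0<c\le1/2$. Gowers conjectured a structure theorem for these sets, and Mili\'cevi\'c proved it.

\begin{theorem}[Mili\'cevi\'c~\cite{Mil}]\label{original}
There are an absolute constant $D\ge1$ and a constant $K=K(p)$ with the following property. Put $N=\exp(\log^D(K/c))$. For every $(c,\delta,\eps)$-approximate quadratic variety $V$ with $\eps\le(\delta/2)^N$, there is a quadratic variety $Q$ with $|Q|\le e^N|V|$ and $|Q\cap V|\ge e^{-N}|V|$.
\end{theorem}

The purpose of this paper is to give a much shorter proof. It yields the following stronger statement.

\begin{theorem}\label{main}
For each $0<c\le1/2$ there is $\theta\ge\exp(-\log^{O(1)}(2/c))$ with the following property. For every $(c,\delta,\eps)$-approximate quadratic variety $V$ with $\eps\le\theta\delta^{14}$, there is a quadratic variety $Q$ with
\[|Q|\le\theta^{-1}|V|\qquad\text{and}\qquad|Q\cap V|\ge\theta|V|.\]
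\end{theorem}

Since $\log\theta^{-1}=O(1/c)$, taking $N=K/c$ with $K$ large gives $(\delta/2)^N\le\theta\delta^{14}$ and $e^{-N}\le\theta$. Thus Theorem~\ref{main} implies Theorem~\ref{original}, with $D=1$. In \S6, which is not needed for Theorem~\ref{main}, we show that $\theta$ can be taken to be $c^{O(1)}$.

\subsection{Proof overview}

For motivation, suppose that $V$ is the zero set of $q(x)=\frac12\beta(x,x)$, where $\beta$ is a symmetric bilinear map of high rank. For a fixed $h$, the linear map $\beta(h,\cdot)$ is constant on $V\cap(V-h)$, so Fourier analysis can find it. The difficulty is to put the maps obtained for different $h$ into common coordinates. We avoid this by using the map for a single $h$ to compute all of $\beta$. Indeed, if the four points
\begin{equation}\label{config}x,\quad x+a,\quad x+b,\quad x+a+b+h\end{equation}
lie in $V$, then $q(x+a+b)=\beta(a,b)$, and expanding $q(x+a+b+h)=0$ gives
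\[\beta(h,x)=-\beta(a,b)-\beta(h,a+b)-q(h).\]
So if we label the pair $(a,b)$ by the value $\beta(h,x)$, then the label does not depend on the choice of $x$, and it is a biaffine function of $(a,b)$. The proof carries this out for approximate varieties.

\medskip
\noindent\textbf{Step 1} (\S3). The large Fourier coefficients of $V\cap(V-h)$ give a linear map $\pi_h$, which plays the role of $\beta(h,\cdot)$. For many $(h,a,b)$, it takes one value on a positive proportion of the points $x$ as in~\eqref{config}. This value is the label.

\smallskip
\noindent\textbf{Step 2} (\S4). Any such labelling is affine in $b$ on a dense set. Since~\eqref{config} is symmetric in $a$ and $b$, the same is then true in $a$. The structure theorem for Freiman bihomomorphisms now gives a biaffine map.

\smallskip
\noindent\textbf{Step 3} (\S5). The diagonal of this biaffine map is the quadratic part of the equations of $Q$.

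\subsection{Relation to earlier work}

The proof in~\cite{Mil} attaches subspaces to the sets $V\cap(V-a)$ and counts a ten-point configuration to show that they vary approximately linearly with $a$. It coordinatizes them by a random procedure, obtaining linear maps that are additive up to errors of low rank. It then applies the structure theorem for Freiman bihomomorphisms, and makes the resulting map symmetric using the inverse theorem for biased trilinear forms.

The labelling replaces the ten-point count and the coordinatization, and we never need a symmetric map. We use neither the trilinear inverse theorem nor the robust Bogolyubov--Ruzsa lemma, and no result of~\cite{Mil} is assumed. Our two external inputs are Theorems~\ref{pfr} and~\ref{bihom}. We quote them with recent bounds, but the simplification does not depend on this: the older versions used in~\cite{Mil}, from~\cite{Sanders} and~\cite{GM,KLT}, give Theorem~\ref{original} by the same argument.

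Several ideas are borrowed. From~\cite{Mil} we take the study of the sets $V\cap(V-a)$, the use of the symmetry of $|V\cap(V-a)\cap(V-b)\cap(V-a-b)|$ in $a$ and $b$, and the 4-cycle count in Step~3. Lemma~\ref{twist} is a form of the symmetry argument of Green and Tao~\cite{GT}. Lemma~\ref{spectrum} combines the Tomas--Stein restriction argument, as used by Bourgain~\cite{Bourgain} and Green~\cite{Green}, with the fact that large spectra have many additive quadruples (see Shkredov~\cite{Shkredov}). The self-duality in Lemma~\ref{norms} is known from quadraticity and stabilizer testing~\cite{Sam,GNW}.

\section{Preliminaries}

\noindent\textbf{Notation.} In hypotheses, $C$ denotes a sufficiently large constant depending only on $p$. We put $\omega=e^{2\pi i/p}$ and $\hat g(\xi)=\ex_xg(x)\omega^{-\xi\cdot x}$, so that
\[\|g\|_{\Ut}^4=\ex_{x,a,b}g(x)\overline{g(x+a)}\,\overline{g(x+b)}g(x+a+b)=\sum_\xi|\hat g(\xi)|^4.\]
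This norm is unchanged by translating $g$ or multiplying it by a character. If $q$ is a quadratic form of rank $k$, then the Fourier transform of $\omega^q$ has modulus $p^{-k/2}$ at $p^k$ points and vanishes elsewhere. In particular,
\begin{equation}\label{gauss}\|g\omega^q\|_{\Ut}\le p^{k/2}\|g\|_{\Ut}.\end{equation}

For a subspace $U\le G$ and $H=G/U^\perp$, the product $\lambda\cdot z$ is well defined for $\lambda\in U$ and $z\in H$, and $\ex_{\lambda\in U}\omega^{\lambda\cdot z}=\id(z=0)$. A map $\psi$ \emph{respects} an additive quadruple $x+y=z+w$ in its domain if $\psi(x)+\psi(y)=\psi(z)+\psi(w)$. Thus the number of additive quadruples respected by a map $\psi\colon A\to H$, where $A\subseteq G$, is
\begin{equation}\label{respect}|G|^3\ex_{\lambda\in U}\|\id_A\omega^{\lambda\cdot\psi}\|_{\Ut}^4.\end{equation}

We begin with a standard consequence of Theorem~\ref{pfr}. In the next two results, $H$ is any finite vector space over $\Fp$ and $0<\alpha\le1/2$.

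\begin{corollary}\label{hom}
If $A\subseteq G$ and $\psi\colon A\to H$ respects at least $\alpha|G|^3$ additive quadruples, then $\psi$ agrees with an affine map at $\alpha^{O(1)}|G|$ points of $A$.
\end{corollary}

\begin{proof}
By Theorem~\ref{pfr}, some coset in $G\times H$ of size at most $|G|$ contains $\alpha^{O(1)}|G|$ points of the graph of $\psi$. These points have distinct projections to $G$, so the fibres of the coset over $G$ have size at most $\alpha^{-O(1)}$. Hence the coset is covered by $\alpha^{-O(1)}$ graphs of affine maps, and we take the best one.
\end{proof}

Let $E\subseteq G\times G$. A map $\phi\colon E\to H$ is a \emph{Freiman bihomomorphism} if each of the maps $\phi(a,\cdot)$ and $\phi(\cdot,b)$ respects all additive quadruples in its domain. We call $\phi$ \emph{separately affine} if it has the stronger property that each of these maps is the restriction of an affine map on $G$. A separately affine map defined on all of $G\times G$ is \emph{biaffine}. The next theorem is due to Gowers and Mili\'cevi\'c~\cite{GM}, and the bound is from~\cite[Theorem~4]{MilU4}.

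\begin{theorem}\label{bihom}
If $E\subseteq G\times G$ has density at least $\alpha$, then every Freiman bihomomorphism $\phi\colon E\to H$ agrees with some biaffine map at $\exp(-\log^{O(1)}(2/\alpha))|G|^2$ points of $E$.
\end{theorem}

Finally, the following inequality lets us work with bilinear forms that are not symmetric.

\begin{lemma}\label{twist}
Let $B$ be a bilinear form on $G$, let $q(x)=\frac12B(x,x)$, and let $g_0,\dots,g_3\colon G\to\mathbb{C}$ be bounded in modulus by $1$. Then
\[\Big|\ex_{x,a,b}g_0(x)\overline{g_1(x+a)}\,\overline{g_2(x+b)}g_3(x+a+b)\,\omega^{B(a,b)}\Big|^3\le\prod_{i=0}^3\|g_i\omega^q\|_{\Ut}.\]
\end{lemma}

\begin{proof}
The symmetric part of $B(a,b)$ is $q(x)-q(x+a)-q(x+b)+q(x+a+b)$. After replacing each $g_i$ by $g_i\omega^q$, we may therefore assume that $B$ is antisymmetric and $q=0$. Let $k$ be the rank of $B$ and let $I$ be the average on the left.

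Write the four points as $t+u$, $t+v$, $t-v$, $t-u$, so that $B(a,b)=2B(u,v)$. For fixed $t$, we are averaging $\omega^{2B(u,v)}$ against a 1-bounded function of $u$ and a 1-bounded function of $v$. The Cauchy--Schwarz inequality gives $|I|^2\le p^{-k}$.

On the other hand, $\ex_{u,v}\omega^{-B(u-a,v-b)}=p^{-k}$, which rearranges to
\[\omega^{B(a,b)}=p^k\ex_{u,v}\omega^{B(a,v)+B(u,b)-B(u,v)}.\]
For fixed $u$ and $v$, the phase on the right is affine in $(a,b)$, so it can be absorbed into the $g_i$ without changing their $\Ut$ norms. The Gowers--Cauchy--Schwarz inequality gives $|I|\le p^k\prod_i\|g_i\|_{\Ut}$. Multiply the two bounds.
\end{proof}

\section{From approximate quadratic varieties to labellings}

Throughout \S\S3--5, $V\subseteq G$ is a set of density $\delta>0$ with
\[\|\id_V-\delta\|_{\Ut}\le\eps\le(\delta/2)^{10}.\]
We write $f=\delta^{-1}\id_V$ and $f_a(x)=f(x)f(x+a)$. Let $d=\lceil\log_p\delta^{-1}\rceil$, so that $\delta^{-1}\le p^d\le p\delta^{-1}$ and $d\le n$. Given a $d$-dimensional subspace $U_h\le G$ for each $h\in G$, let $\pi_h$ be the quotient map from $G$ to $H_h=G/U_h^\perp$, and for $z\in H_h$ put
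\[\mu_h(a,b,z)=\ex_xf(x)f(x+a)f(x+b)f(x+a+b+h)\,\id(\pi_h(x)=z).\]

\begin{defin}
An \emph{$\alpha$-labelling} consists of subspaces $(U_h)_{h\in G}$ as above, a set $E\subseteq G^3$ of density at least $\alpha$, and a label $\phi(h,a,b)\in H_h$ for each $(h,a,b)\in E$, such that $\mu_h(a,b,\phi(h,a,b))\ge\alpha$.
\end{defin}

The goal of this section is the following result, which is the only place where the number of cubes is used.

\begin{proposition}[\textbf{Step 1}]\label{step1}
If $V$ contains at least $c\delta^7|G|^4$ additive cubes and $\eps\le c^C$, then there is a $c^{O(1)}$-labelling.
\end{proposition}

\subsection{Elementary estimates}

Put $r(a)=\ex_xf_a(x)$ and $m(a,b,t)=\ex_xf(x)f(x+a)f(x+b)f(x+t)$. Both functions have mean 1, and $0\le r\le\delta^{-1}$.

\begin{lemma}\label{elementary}
We have $|\hat f(\xi)|\le\eps/\delta$ for $\xi\ne0$. Moreover, $\ex(r-1)^2\le\eps^2$ and $\ex(m-1)^2\le\eps^2$.
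\end{lemma}

\begin{proof}
The first two claims follow from $\ex(r-1)^2=\sum_{\xi\ne0}|\hat f(\xi)|^4\le(\eps/\delta)^4$. For the third, note that $\ex m^2=\ex_{x,y}f(x)f(y)r(y-x)^3=\ex r^4$. Hence
\[\ex(m-1)^2=\ex(r^4-4r+3)=\ex(r-1)^2(r^2+2r+3)\le6\delta^{-2}(\eps/\delta)^4\le\eps^2.\qedhere\]
\end{proof}

\subsection{Additive structure in the spectrum}

Let $P(a,\xi)=|\widehat{f_a}(\xi)|^2$. This function is even in each variable, and
\[P(a,\xi)\le r(a)^2,\qquad\sum_\xi P(a,\xi)=\ex_xf_a(x)^2=\delta^{-2}r(a).\]
The next lemma saves a factor of $\delta$ over the last identity if we sum only over values that are not tiny.

\begin{lemma}\label{spectrum}
Let $a\in G$ and $\tau\ge\eps^{1/4}$, and suppose that $P(a,\xi)\ge\tau$ for all $\xi\in\Lambda$. Then $\sum_{\xi\in\Lambda}P(a,\xi)\le2r(a)/\delta$. If $r(a)\le2$, then $\Lambda$ has at least $2^{-8}\tau^4\delta|\Lambda|^4$ additive quadruples.
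\end{lemma}

\begin{proof}
Let $S(x)=\sum_{\xi\in\Lambda}\widehat{f_a}(\xi)\omega^{\xi\cdot x}$ and $\sigma=\sum_{\xi\in\Lambda}P(a,\xi)=\ex f_a\overline S$. Let $k\in\{1,2\}$. The Fourier coefficients of $|S|^{2k}$ have $\ell^1$ norm at most $(\sigma\tau^{-1/2})^{2k}\le\eps^{-1/2}\sigma^{2k}$. Using H\"older's inequality, the bound $f_a\le\delta^{-1}f$, and then Lemma~\ref{elementary}, we get
\[\sigma^{2k}\le r(a)^{2k-1}\delta^{-1}\ex f|S|^{2k}\le r(a)^{2k-1}\delta^{-1}\Big(\ex|S|^{2k}+\eps^{1/2}\delta^{-1}\sigma^{2k}\Big).\]
The second term contributes at most $\delta^{-5}\eps^{1/2}\sigma^{2k}\le\sigma^{2k}/2$, so
\[\delta\sigma^{2k}\le2r(a)^{2k-1}\ex|S|^{2k}.\]
For $k=1$ this is the first claim, as $\ex|S|^2=\sigma$. If $r(a)\le2$, then $\ex|S|^4$ is at most 16 times the number of additive quadruples in $\Lambda$. Since $\sigma\ge\tau|\Lambda|$, the case $k=2$ gives the second claim.
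\end{proof}

For functions of $(a,\xi)\in G\times G$, we take norms, inner products and convolutions with respect to the measure $\ex_a\sum_\xi$. For example, $\|P\|_1=\delta^{-2}$. Write
\[P_\eta=P\cdot\id(P<\eta)\qquad\text{and}\qquad P^\flat=P\cdot\id(r(a)>2).\]

\begin{lemma}\label{norms}
Let $\eta\ge\eps^{1/8}$ and let $g$ be a function on $G\times G$. Then
\begin{itemize}
\item[\textbf{(i)}] $\|P-P_\eta\|_1\le2/\delta$ and $\|P_\eta\|_2^2\le3\eta/\delta$,
\item[\textbf{(ii)}] $\|P^\flat\|_2^2\le\eps$ and $\|P\|_2^2\le16/\delta$,
\item[\textbf{(iii)}] $\langle P*P,P\rangle=\|P\|_3^3$ and $\|P*g\|_2\le4\|g\|_2+\delta^2\|g\|_1$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(i)} Averaging Lemma~\ref{spectrum} over $a$ gives $\|P-P_\tau\|_1\le2/\delta$ for all $\tau\ge\eps^{1/4}$. This applies to $\tau=\eta$ and to $\tau=\eta\delta$. Therefore $\|P_\eta\|_2^2\le\eta\|P-P_{\eta\delta}\|_1+\eta\delta\|P\|_1\le3\eta/\delta$.

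\textbf{(ii)} By Lemma~\ref{elementary}, the proportion of $a$ with $r(a)>2$ is at most $\eps^2$. For every $a$ we have $\sum_\xi P(a,\xi)^2\le\delta^{-5}$, so $\|P^\flat\|_2^2\le\eps^2\delta^{-5}\le\eps$. Since $P-P^\flat\le4$, part \textbf{(i)} with $\eta=5$ gives $\|P\|_2^2\le15/\delta+\eps$.

\textbf{(iii)} The Fourier transform $\tilde g(b,\zeta)=\ex_a\sum_\xi g(a,\xi)\omega^{\xi\cdot b-\zeta\cdot a}$ preserves inner products, turns convolutions into products, and satisfies $\|\tilde g\|_\infty\le\|g\|_1$. The expression
\[\sum_\xi P(a,\xi)\omega^{\xi\cdot b}=\ex_xf(x)f(x+a)f(x+b)f(x+a+b)\]
is symmetric in $a$ and $b$, which means that $\tilde P=P$. The identity follows at once, and
\[\|P*g\|_2=\|P\tilde g\|_2\le4\|\tilde g\|_2+\|P^\flat\|_2\|\tilde g\|_\infty\le4\|g\|_2+\delta^2\|g\|_1.\qedhere\]
\end{proof}

\subsection{Finding a labelling}

The link between $P$ and the configuration~\eqref{config} is the function
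\begin{equation}\label{chi}
\chi_{h,\lambda}(a,b)=\ex_xf_a(x)f_{a+h}(x+b)\omega^{\lambda\cdot x}=\sum_\xi\overline{\widehat{f_a}(\xi+\lambda)}\,\widehat{f_{a+h}}(\xi)\,\omega^{\xi\cdot b}.
\end{equation}
By Parseval's identity and the evenness of $P$,
\begin{equation}\label{chisquare}
\ex_{a,b}|\chi_{h,\lambda}(a,b)|^2=\ex_a\sum_\xi P(a,\xi+\lambda)P(a+h,\xi)=P*P(h,\lambda).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{step1}]
Write $R=P*P$. By Lemma~\ref{norms}, $\|R\|_2\le17\delta^{-1/2}$. The assumption on cubes says that $\|P\|_2^2=\ex_a\|f_a\|_{\Ut}^4\ge c/\delta$. Since $\|P_{c/6}\|_2^2\le c/(2\delta)$, we get
\[\langle R,P\rangle=\|P\|_3^3\ge\frac{c^2}{12\delta}.\]
Let $\eta$ be a sufficiently small constant multiple of $c^4$. Let $\Lambda$ be the set of pairs $(h,\lambda)$ with $r(h)\le2$, $P(h,\lambda)\ge\eta$ and $R(h,\lambda)\ge\eta$, and put $\Lambda_h=\{\lambda:(h,\lambda)\in\Lambda\}$. The pairs outside $\Lambda$ contribute at most
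\[\big(\|P^\flat\|_2+\|P_\eta\|_2\big)\|R\|_2+\eta\|P-P_\eta\|_1=O(\sqrt\eta/\delta)\]
to $\langle R,P\rangle$, which is less than half of it. The pairs in $\Lambda$ contribute at most $4\|R\|_2(\ex_h|\Lambda_h|)^{1/2}$. Hence $\ex_h|\Lambda_h|\ge c^{O(1)}/\delta$. By Lemma~\ref{spectrum} we always have $|\Lambda_h|\le4/(\eta\delta)$, so $|\Lambda_h|\ge c^{O(1)}/\delta$ for a proportion $c^{O(1)}$ of all $h$.

Fix such an $h$. By Lemma~\ref{spectrum}, $\Lambda_h$ has at least $c^{O(1)}|\Lambda_h|^3$ additive quadruples. Theorem~\ref{pfr} gives a coset of size at most $c^{-O(1)}p^d$ that contains $c^{O(1)}p^d$ elements of $\Lambda_h$. By enlarging or subdividing it, we may take it to be $\lambda_0+U_h$ with $\dim U_h=d$. For all $a$ and $b$,
\[\ex_{\lambda\in\lambda_0+U_h}|\chi_{h,\lambda}(a,b)|^2=\sum_{z\in H_h}\Big|\ex_xf_a(x)f_{a+h}(x+b)\omega^{\lambda_0\cdot x}\id(\pi_h(x)=z)\Big|^2\le\sum_{z\in H_h}\mu_h(a,b,z)^2.\]
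By~\eqref{chisquare} and the bound $R\ge\eta$ on $\Lambda$, the average of the left-hand side over $a$ and $b$ is at least $c^{O(1)}$.

Choose $U_h$ arbitrarily for the remaining $h$. Let $M(h,a,b)=\max_z\mu_h(a,b,z)$, and let $\phi(h,a,b)$ be a value of $z$ attaining the maximum. We have $\sum_z\mu_h(a,b,z)=m(a,b,a+b+h)$, so Lemma~\ref{elementary} gives $\ex M^2\le4$ and
\[c^{O(1)}\le\ex_{h,a,b}\sum_z\mu_h(a,b,z)^2\le\ex_{h,a,b}m(a,b,a+b+h)M(h,a,b)\le\ex M+2\eps.\]
Thus $\ex M\ge c^{O(1)}$. By the Cauchy--Schwarz inequality, the set $E$ on which $M\ge\frac12\ex M$ has density at least $(\ex M)^2/16$. This is the required labelling.
\end{proof}

\section{Structure of labellings}

We now show that every labelling has bilinear structure.

\begin{proposition}[\textbf{Step 2}]\label{step2}
Let $0<\alpha\le1/2$ and $\eps\le\alpha^C$. For every $\alpha$-labelling $\phi$ there is $h\in G$ such that $\phi(h,\cdot,\cdot)$ is defined and separately affine on a subset of $G\times G$ of density $\alpha^{O(1)}$.
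\end{proposition}

\begin{proof}
We first treat one variable.

\begin{claim}\label{rows}
The domain $E$ of an $\alpha$-labelling has a subset of density $\alpha^{O(1)}$ in $G^3$ on which, for each fixed $(h,a)$, the label is the restriction of an affine function of $b$.
\end{claim}

\begin{proof}
Let $X$ be the set of all $(h,a,\lambda,\xi)$ with $\lambda\in U_h$, with the measure $\ex_{h,a}\ex_{\lambda\in U_h}\sum_\xi$. Put $u_{h,a,\lambda}(b)=\id_E(h,a,b)\omega^{\lambda\cdot\phi(h,a,b)}$ and define two functions on $X$ by
\[F=\overline{\widehat{f_a}(\xi+\lambda)}\,\widehat{f_{a+h}}(\xi),\qquad W=\widehat{u_{h,a,\lambda}}(\xi).\]
Since $\mu_h(a,b,z)=\ex_{\lambda\in U_h}\chi_{h,\lambda}(a,b)\omega^{-\lambda\cdot z}$, the expansion~\eqref{chi} gives
\[\alpha^2\le\ex_{h,a,b}\id_E(h,a,b)\mu_h(a,b,\phi(h,a,b))=\langle F,W\rangle_{L^2(X)}.\]
Also $\|W\|_{L^2(X)}\le1$. We shall deduce that $\|W\|_{L^4(X)}$ is large by showing that the small values of $F$ are negligible.

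Let $g(h,\lambda)=p^{-d}\id_{U_h}(\lambda)$. Then $\|g\|_1=1$ and $\|g\|_2^2=p^{-d}\le\delta$, so $\|P*g\|_2\le5\sqrt\delta$ by Lemma~\ref{norms}. Using~\eqref{chisquare} and the evenness of $P$, we get
\[\|F\|_{L^2(X)}^2=\langle P*P,g\rangle=\langle P,P*g\rangle\le20.\]
Let $\eta\ge\eps^{1/8}$. If $|F|<\eta$, then one of $P(a,\xi+\lambda)$ and $P(a+h,\xi)$ is less than $\eta$. The same calculation therefore gives
\[\|F\id_{|F|<\eta}\|_{L^2(X)}^2\le2\langle P_\eta*P,g\rangle=2\langle P_\eta,P*g\rangle\le10\sqrt{3\eta}.\]
For the remaining values, $\|F\id_{|F|\ge\eta}\|_{L^{4/3}(X)}^{4/3}\le\eta^{-2/3}\|F\|_{L^2(X)}^2\le20\eta^{-2/3}$. H\"older's inequality now yields
\[\alpha^2\le O(\eta^{1/4})+O(\eta^{-1/2})\|W\|_{L^4(X)}.\]
Taking $\eta$ to be a small constant multiple of $\alpha^8$, we obtain $\|W\|_{L^4(X)}^4\ge\alpha^{O(1)}$.

By~\eqref{respect}, $|G|^3\|W\|_{L^4(X)}^4$ is the average over $(h,a)$ of the number of additive quadruples respected by $\phi(h,a,\cdot)$. So this number is at least $\alpha^{O(1)}|G|^3$ for a proportion $\alpha^{O(1)}$ of the pairs $(h,a)$. Apply Corollary~\ref{hom} to each of these pairs.
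\end{proof}

The restriction of $\phi$ to the subset given by Claim~\ref{rows} is an $\alpha^{O(1)}$-labelling. Since $\mu_h(a,b,z)=\mu_h(b,a,z)$, we may apply the claim to it with the roles of $a$ and $b$ exchanged. This leaves a subset of $G^3$ of density $\alpha^{O(1)}$ on which $\phi(h,\cdot,\cdot)$ is separately affine for every $h$. Choose $h$ by averaging.
\end{proof}

\section{Structure of approximate quadratic varieties}

It remains to turn a biaffine label into a quadratic variety.

\begin{proposition}[\textbf{Step 3}]\label{step3}
Let $0<\alpha\le1/2$ and $\eps\le\alpha^C\delta^{14}$. Let $U\le G$ have dimension $d$, and let $\pi$ be the quotient map from $G$ to $H=G/U^\perp$. Suppose that $h\in G$ and a biaffine map $\Phi\colon G\times G\to H$ satisfy
\begin{equation}\label{hyp}\ex_{x,a,b}f_a(x)f_{a+h}(x+b)\,\id(\pi(x)=\Phi(a,b))\ge\alpha.\end{equation}
Then there is a quadratic variety $Q$ with $|Q\cap V|\ge\alpha^{O(1)}|V|$ and $|Q|\le5\alpha^{-1}|V|$.
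\end{proposition}

\begin{proof}
Let $\beta$ be the bilinear part of $\Phi$ and let $q(x)=\frac12\beta(x,x)$.

\medskip
\noindent\textbf{Finding the variety.} With $y=x+b$, the equation $\pi(x)=\Phi(a,b)$ takes the form $\beta(a,x)+\ell(x)=\Phi(a,y)$ for a fixed linear map $\ell$. Put
\[\rho(a)=\max_{z\in H}\ex_xf_a(x)\id(\beta(a,x)+\ell(x)=z),\]
and let $\psi(a)$ be a value of $z$ attaining the maximum. Since $\rho\le r$, Lemma~\ref{elementary} and~\eqref{hyp} give $\alpha\le\ex_ar(a+h)\rho(a)\le\ex\rho+2\eps$. Hence the set $A=\{a:\rho(a)\ge\alpha/4\}$ satisfies $\ex\id_A\rho\ge\alpha/4$.

Form a bipartite graph on two copies of $V$ by joining $x$ to $y$ when
\[y-x\in A\qquad\text{and}\qquad\beta(y-x,x)+\ell(x)=\psi(y-x).\]
Its density is $\ex\id_A\rho$. So, for at least a proportion $(\alpha/4)^4$ of the quadruples $(x,x-u,x+a,x+a+v)\in V^4$, both of the first two points are joined to both of the last two. Taking the alternating sum of the four edge equations, we find that in this case
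\begin{equation}\label{cocycle}
\begin{gathered}
a,\ a+u,\ a+v,\ a+u+v\in A,\\
\psi(a)-\psi(a+u)-\psi(a+v)+\psi(a+u+v)+\beta(v,u)=0.
\end{gathered}
\end{equation}
For a uniformly random element of $V^4$, the triple $(a,u,v)$ has density function $m(-u,a,a+v)$. By Lemma~\ref{elementary}, \eqref{cocycle} therefore holds for at least a proportion $(\alpha/4)^4-\eps\ge2^{-9}\alpha^4$ of all triples in $G^3$.

This proportion equals the mean over $\lambda\in U$ of the average in Lemma~\ref{twist}, with $g_0=\dots=g_3=\id_A\omega^{\lambda\cdot\psi}$ and $B(u,v)=\lambda\cdot\beta(v,u)$. That lemma and H\"older's inequality give
\[\ex_{\lambda\in U}\|\id_A\omega^{\lambda\cdot(\psi+q)}\|_{\Ut}^4\ge(2^{-9}\alpha^4)^3.\]
By~\eqref{respect} and Corollary~\ref{hom}, $\psi+q$ agrees with an affine map $L$ on a set $A'\subseteq A$ of size $\alpha^{O(1)}|G|$. The edges with $y-x\in A'$ have density $\ex\id_{A'}\rho\ge\alpha^{O(1)}$, so some $x\in V$ lies in $\alpha^{O(1)}|V|$ of them. The other ends of these edges belong to $V$ and to
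\[Q=\{y\in G:q(y-x)+\beta(y-x,x)+\ell(x)=L(y-x)\}.\]
As $x$ is fixed, $Q=\{y:q(y)=L'(y)\}$ for an affine map $L'$.

\medskip
\noindent\textbf{Bounding its size.} For $\lambda\in U$, let $k(\lambda)$ be the rank of the quadratic form $\lambda\cdot q$, and let $Z=\{\lambda\in U:p^{k(\lambda)}\le\delta^{-2}\}$. Since $|U|\ge\delta^{-1}$,
\[\frac{|Q|}{|G|}=\ex_{\lambda\in U}\ex_y\omega^{\lambda\cdot(q(y)-L'(y))}\le\ex_{\lambda\in U}p^{-k(\lambda)/2}\le(|Z|+1)\delta.\]
It suffices to show that $|Z|\le4/\alpha$. For $\nu\in U$, put
\[T(\nu)=\ex_{x,a,b}f(x)f(x+a)f(x+b)f(x+a+b+h)\,\omega^{\nu\cdot(\pi(x)-\Phi(a,b))}.\]
The indicator in~\eqref{hyp} is at most $|\ex_{\lambda\in Z}\omega^{\lambda\cdot(\pi(x)-\Phi(a,b))}|^2$, so $\alpha\le\ex_{\lambda,\lambda'\in Z}T(\lambda-\lambda')$. We have $T(0)=\ex_ar(a)r(a+h)\le2$.

Now let $\nu=\lambda-\lambda'\ne0$ with $\lambda,\lambda'\in Z$, so that $p^{k(\nu)/2}\le\delta^{-2}$. Replace the four copies of $f$ in $T(\nu)$ by 1, one at a time. Each change is $\delta^{-4}$ times an average as in Lemma~\ref{twist}, with $B=-\nu\cdot\beta$ and the affine part of the phase absorbed into the $g_i$. One of the $g_i$ is a translate of $\id_V-\delta$ multiplied by an affine phase. By the lemma and~\eqref{gauss}, the change is at most $\delta^{-4}(\delta^{-2}\eps)^{1/3}\le\alpha/8$. After all four replacements the average vanishes, because $\ex_x\omega^{\nu\cdot x}=0$. Thus $|T(\nu)|\le\alpha/2$. We conclude that $\alpha\le2/|Z|+\alpha/2$, as required.
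\end{proof}

The main theorem follows by putting the three steps together.

\begin{proof}[Proof of Theorem~\ref{main}]
We choose $\theta$ at the end. Proposition~\ref{step1} gives a $c^{O(1)}$-labelling $\phi$. Proposition~\ref{step2} gives $h$ such that $\phi(h,\cdot,\cdot)$ is separately affine on a set of density $c^{O(1)}$. By Theorem~\ref{bihom}, it agrees with a biaffine map $\Phi$ on a set of density $\exp(-\log^{O(1)}(2/c))$. At each point of this set $\mu_h(a,b,\Phi(a,b))\ge c^{O(1)}$. Hence~\eqref{hyp} holds with $U=U_h$ and with a value $\alpha=\exp(-\log^{O(1)}(2/c))\le c$ that depends only on $c$ and $p$. Now apply Proposition~\ref{step3}. If $\theta$ is a sufficiently large constant power of $\alpha$, then $\eps\le\theta\delta^{14}$ implies all the assumptions made on $\eps$, and $Q$ satisfies the stated bounds.
\end{proof}

\section{Polynomial bounds}

The only loss above that is not polynomial comes from Theorem~\ref{bihom}, and we applied it to a separately affine map. This loss can be removed using the following recent result.

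\begin{theorem}[Green and Peluse~{\cite[Corollary~2.4]{GP}}]\label{gp}
Let $k\ge1$ be an integer, let $0<\alpha\le1/2$, and let $M$ map a set $A\subseteq\Fp^N$ to the symmetric $N\times N$ matrices over $\Fp$. Suppose that $M(a_1)+M(a_2)-M(a_3)-M(a_4)$ has rank at most $k$ for at least $\alpha p^{3N}$ additive quadruples $a_1+a_2=a_3+a_4$ in $A$. Then there are an affine map $\tilde M$ from $\Fp^N$ to the $N\times N$ matrices and a set $A'\subseteq A$ of size at least $\alpha^{O(1)}p^{N-O(k)}$ such that $M(a)-\tilde M(a)$ has rank $O(k+\log(2/\alpha))$ for all $a\in A'$.
\end{theorem}

The same holds for linear maps $M(a)\colon G\to H$ indexed by $a\in A\subseteq G$. To see this, use the embedding $M\mapsto\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$ suggested in~\cite{GP}, with index set $A\times H$ and no dependence on the second coordinate. Afterwards, fix that coordinate by averaging and take the upper right block.

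\begin{corollary}
Theorem~\ref{main} holds with $\theta=c^{O(1)}$.
\end{corollary}

\begin{proof}
It suffices to show that a separately affine map $\phi\colon E\to H$, with $E$ of density at least $\alpha$, agrees with a biaffine map at $\alpha^{O(1)}|G|^2$ points. Let $A$ be the set of $a$ such that $(a,b)\in E$ for at least $\alpha|G|/2$ values of $b$. For $a\in A$, let $M(a)$ be the linear part of an affine map extending $\phi(a,\cdot)$.

The set $E\cap(A\times G)$ has density at least $\alpha/2$. By the Cauchy--Schwarz inequality, there are at least $(\alpha/2)^4|G|^4$ choices of $b$ and an additive quadruple $a_1+a_2=a_3+a_4$ in $A$ with all four points $(a_i,b)$ in $E$. For each of them, $\phi(a_1,b)+\phi(a_2,b)-\phi(a_3,b)-\phi(a_4,b)=0$. So for $\alpha^{O(1)}|G|^3$ quadruples this equation has $\alpha^{O(1)}|G|$ solutions $b$, which forces $M(a_1)+M(a_2)-M(a_3)-M(a_4)$ to have rank $O(\log(2/\alpha))$.

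Take $A'$ and $\tilde M$ from Theorem~\ref{gp}, and put $\phi'(a,b)=\phi(a,b)-\tilde M(a)b$ on $E$. For each $a\in A'$, the map $\phi'(a,\cdot)$ takes at most $\alpha^{-O(1)}$ values. By the Cauchy--Schwarz inequality, $\phi'(a,b)=\phi'(a,b')$ for $\alpha^{O(1)}|G|^3$ triples $(a,b,b')$. Fix $b'$ by averaging, and let $L$ be an affine map extending $\phi'(\cdot,b')$. Then $\phi(a,b)=\tilde M(a)b+L(a)$ at $\alpha^{O(1)}|G|^2$ points.
\end{proof}

\end{document}
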